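\documentclass[12pt,reqno,twoside]{amsart}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ued}{\mathrm{ued}}
\newcommand{\ned}{\mathrm{ned}}
\newcommand{\wt}{\mathsf{w}}
\newcommand{\cat}{{}^\frown}

\begin{document}
\title[Minimal Degrees]{Nonexistence of Minimal Degrees for Effective Dense Reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
An effective dense description of a set $A\subseteq\N$ is a total function that gives the correct bit of $A$ on a set of density 1 and explicitly declines to answer everywhere else. Asking that the descriptions of one set compute descriptions of another leads to the uniform and nonuniform effective dense degrees of Astor, Hirschfeldt and Jockusch. We prove that neither structure has a minimal degree. The proof starts from the method of traps by which Igusa ruled out minimal pairs for generic computability.
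\end{abstract}

\section{Introduction}

Astor, Hirschfeldt and Jockusch \cite{AHJ} compare four ways in which an algorithm can be right on almost all inputs. Two of these are the generic and coarse computability of Jockusch and Schupp \cite{JS}, where the algorithm may respectively diverge or err on a set of density 0. In the most demanding of the four, the algorithm must always halt and never err, but it may announce that it does not know the answer. We begin with their definitions.

\begin{defn}
A \emph{real} is a subset of $\N$. A real $X$ is \emph{density-1} if $|X\cap[0,n)|/n$ tends to $1$, and \emph{density-0} if its complement is density-1.
\end{defn}

\begin{defn}
An \emph{effective dense description}, or simply a \emph{description}, of a real $A$ is a total function $f:\N\to\{0,1,\Box\}$ such that $f^{-1}(\Box)$ is density-0 and $f(x)=A(x)$ whenever $f(x)\neq\Box$. The real $A$ is \emph{effectively densely computable} if it has a recursive description.
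\end{defn}

\begin{defn}
We write $B\leq_\ned A$ if every description of $A$ computes a description of $B$, and $B\leq_\ued A$ if one Turing functional does this for all descriptions of $A$. The resulting degrees of reals are the \emph{nonuniform} and \emph{uniform effective dense degrees}.
\end{defn}

In both structures the effectively densely computable reals form the least degree, and one of the first things to ask is whether some degree is minimal above it. Jockusch and Schupp \cite{JS} raised this problem for generic reducibility. Igusa \cite{I2} showed that a uniform generic degree is not minimal if it bounds a nonzero degree of a density-1 real, and Cholak and Igusa \cite{CI} found many conditions under which it does. For the effective dense degrees, it is known that the Turing degrees embed, that there are quasiminimal degrees, and that nontrivial upper cones are null \cite{AHJ}. Gerdes \cite{G} showed that $\leq_\ned$, taken on functions, is $\Pi^1_1$-complete. We know of no earlier answer to the minimal degree problem for either version of the reducibility. Theorem \ref{main} gives a negative answer for both.

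Our main tool comes from Igusa's proof that there are no minimal pairs for generic computability \cite{I1}. He builds a density-1 set from an oracle by leaving gaps in it, each of which is a trap for an algorithm that tries to enumerate a density-1 subset. The traps are laid along a $\Delta^0_2$ path through a tree, and a basis theorem controls the few oracles for which the construction fails. A description may hide every difference between the oracle and that path, so in our setting this method leaves an exceptional case. We show that in the exceptional case the traps can be used to extract yes-or-no questions about the oracle, and that these questions yield a smaller degree of a different kind.

We now fix notation and deal with the density-1 reals. A computation $\Phi^\sigma(x)$ from a finite string $\sigma$ runs for at most $|\sigma|$ steps. When a function is offered as a description, values other than $0$ and $1$ are read as $\Box$. Let $P_n=[2^n,2^{n+1})$, which we call a \emph{block}, and put
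\[
\mu_n(X)=2^{-n}|X\cap P_n|,\qquad \delta_n(X,Y)=\mu_n(X\mathbin{\triangle}Y).
\]
We also apply $\delta_n$ to binary strings on $P_n$.

\begin{obs}\label{blocks}
A real $X$ is density-0 if and only if $\mu_n(X)\to0$.
\end{obs}

Indeed, the density of $X$ below $2^{n+1}$ is at least $\mu_n(X)/2$, and for $2^n<m\leq2^{n+1}$ its density below $m$ is at most $2^{-n}+\sum_{i\leq n}2^{i-n}\mu_i(X)$. We will use this observation without comment.

\begin{obs}\label{subsets}
If $C$ is density-1, then every description of $C$ uniformly computes a density-1 subset of $C$, and conversely.
\end{obs}

A description $f$ gives the subset $f^{-1}(1)$, and a subset $Z$ gives the description that is $1$ on $Z$ and $\Box$ elsewhere. The next proposition is a counterpart of the result from \cite{I2} quoted above. Forcing with bounds on density is also used in \cite{HJKS} and \cite{G}.

\begin{prop}\label{densityone}
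Let $C$ be density-1 and not effectively densely computable. There is a density-1 real $B\leq_\ued C$, not effectively densely computable, such that $C\nleq_\ned B$.
\end{prop}

\begin{proof}
A condition is a pair $(\sigma,k)$, where $\sigma$ is a binary string whose length is a power of $2$. Say that $(\sigma',k')$ extends $(\sigma,k)$ if $\sigma\preceq\sigma'$, $k\leq k'$, and the proportion of zeros of $\sigma'$ on each block inside $[|\sigma|,|\sigma'|)$ is at most $2^{-k}$. Let $G$ be sufficiently generic. Then $G$ is density-1. Put $B=C\cup G$. By Observation \ref{subsets}, $B\leq_\ued C$, and $G$ computes a description of $B$.

Let $Z$ be recursive and density-1. Then $Z\setminus C$ is infinite, since otherwise $Z\cap C$ would be a recursive density-1 subset of $C$. Any condition can be extended so as to keep a large element of $Z\setminus C$ out of $G$. Hence $Z\nsubseteq B$, and so $B$ is not effectively densely computable.

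It remains to show that $G$ computes no density-1 subset of $C$. Fix a functional $\Phi$ and a condition $p$. We look for an extension of $p$ forcing that $\Phi^G$ is not such a subset. We are done if some extension makes $\Phi$ output $1$ outside $C$. We are also done if, for some $n$, some extension has no further extension making $\Phi$ converge on all of $P_n$.

Assume that neither happens, and list the extensions of $p$ recursively as $q_0,q_1,\dots$. For $i\leq n$, search for an extension of $q_i$ making $\Phi$ converge on $P_n$, and let $Z_{i,n}$ be the set of $x\in P_n$ at which the output is $1$. The union $Z$ of all the $Z_{i,n}$ is a recursive subset of $C$. So there is an $\varepsilon>0$ such that $\mu_n(Z)<1-\varepsilon$ for infinitely many $n$. Each $q_i$ therefore has, for arbitrarily large $n$, an extension forcing $\mu_n(\Phi^G)<1-\varepsilon$. Thus $p$ forces that $\Phi^G$ is not density-1.
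\end{proof}

\section{No Minimal Degree}

Our main result handles both reducibilities at once, because the reduction it provides is uniform and the one it rules out need not be.

\begin{thm}\label{main}
Let $A$ be a real that is not effectively densely computable. There is a real $B$, not effectively densely computable, such that $B\leq_\ued A$ and $A\nleq_\ned B$. In particular, there are no minimal degrees in the uniform or in the nonuniform effective dense degrees.
\end{thm}

Proposition \ref{densityone} proves this for every $A$ that does not have the following property.

\begin{defn}
A real $A$ is \emph{tame} if every density-1 real $C\leq_\ued A$ has a recursive density-1 subset.
\end{defn}

For tame $A$ the proof has three parts. First, Igusa's method shows that $A$ agrees with a low real on a density-1 set (Proposition \ref{low}). We use this to certify facts about $A$ recursively, and to define a system of questions $S_A$ that descriptions of $A$ can answer. Second, we show that if $S_A$ can be solved recursively, then $A$ is effectively densely computable (Proposition \ref{hard}). Third, we show that otherwise $S_A$ can be strictly weakened without becoming trivial (Proposition \ref{weaken}).

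We start with some terminology for traps. A \emph{completion} of a description $f$ is a real that agrees with $f$ wherever $f$ is not $\Box$. Write $\varepsilon_n(f)=\mu_n(f^{-1}(\Box))$. If $f$ describes $A$, then $A$ is a completion of $f$, every completion $X$ has $\delta_n(X,A)\leq\varepsilon_n(f)$, and $\varepsilon_n(f)\to0$.

A \emph{scheme} recursively assigns to each $n$ a finite, possibly empty, list of disjoint nonempty subsets of $P_n$, called \emph{gaps}, and to each gap a clopen set of reals, called its \emph{trap}. By the \emph{gap of size $2^{-e}$ at $P_n$} we mean the last $2^{n-e}$ elements of $P_n$. A description \emph{clears} a gap if none of its completions lies in the trap. The scheme is \emph{safe} for $A$ if, for every description $f$ of $A$, the union of the gaps not cleared by $f$ is density-0.

\begin{lem}\label{safe}
If $A$ is tame and a scheme is safe for $A$, then some recursive density-1 real misses every gap whose trap contains $A$.
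\end{lem}

\begin{proof}
Let $C$ be the complement of the union of the gaps whose traps contain $A$. Since traps are clopen, a description $f$ of $A$ can uniformly decide which gaps it clears. The complement of the union of the other gaps is a density-1 subset of $C$. So $C$ is density-1 and $C\leq_\ued A$, and tameness applies.
\end{proof}

A \emph{coarse description} of $A$ is a real $X$ such that $\delta_n(X,A)\to0$. The next lemma adapts Proposition 2.4 and Lemma 2.6 of \cite{I1}, and the construction is Igusa's.

\begin{lem}\label{path}
Let $F$ be a partial $\emptyset'$-recursive function such that, whenever $i$ is an index of an infinite recursive binary tree, $F(i,\cdot)$ is a path through that tree. If $A$ is tame, then one of these paths is a coarse description of $A$.
\end{lem}

\begin{proof}
Fix a total recursive $\{0,1\}$-valued function $F(i,x,s)$ that converges to $F(i,x)$ whenever $i$ is an index of an infinite tree. We build a scheme, together with recursive trees $T_e$. By the recursion theorem we may use an index $i_e$ for $T_e$.

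At a stage $s=\langle e,m\rangle\geq e$ we may mark a string $\sigma_s$ for $e$. If we do, we put a gap of size $2^{-e}$ at $P_s$, whose trap is the set of reals extending $\sigma_s$. A string $\rho$ belongs to $T_e$ unless, at some stage $s<|\rho|$, a string $\sigma_s\preceq\rho$ was marked for $e$ and $W_{e,|\rho|}$ meets the gap at $P_s$. So $X$ is a path through $T_e$ exactly when $W_e$ misses each gap for $e$ whose trap contains $X$.

At stage $s=\langle e,m\rangle$, do nothing if $T_e$ has no string of length $s$. Otherwise, mark the shortest initial segment of $F(i_e,\cdot,s)$ not yet marked for $e$.

If $T_e$ is finite, only finitely many strings are marked for $e$. If it is infinite, let $X_e=F(i_e,\cdot)$. Once the approximation has settled on $X_e\upharpoonright\ell$, the unmarked initial segments of that string are marked in turn, and every string marked for $e$ afterwards extends it. So every initial segment of $X_e$ is marked, and for each $\ell$ almost all strings marked for $e$ extend $X_e\upharpoonright\ell$.

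Suppose that no $X_e$ is a coarse description of $A$, and let $f$ describe $A$. If $T_e$ is infinite, there is an $x$ with $f(x)=A(x)\neq X_e(x)$. Hence, for every $e$, $f$ clears all but finitely many gaps for $e$. The scheme is therefore safe. Let $W_e$ be the real given by Lemma \ref{safe}. Then $A$ is a path through $T_e$, so $T_e$ is infinite. Since $X_e$ is also a path, $W_e$ misses infinitely many gaps of size $2^{-e}$. This contradicts the fact that $W_e$ is density-1.
\end{proof}

\begin{prop}\label{low}
Let $A$ be tame. Then $A$ has a low coarse description, and every real that is recursive in all coarse descriptions of $A$ is recursive.
\end{prop}

\begin{proof}
The proof of the low basis theorem \cite{JSo} computes from $\emptyset'$, uniformly in an index of an infinite recursive binary tree, a low path through the tree. Lemma \ref{path} now gives the first claim.

Let $Y$ be recursive in all coarse descriptions of $A$. By the first claim, $Y\leq_T\emptyset'$. Suppose that $Y$ is not recursive. Given a nonempty $\Pi^0_1$ class and a functional $\Phi$, there is an $x$ such that some member $X$ of the class fails to satisfy $\Phi^X(x)\mathord\downarrow=Y(x)$, since otherwise we could compute $Y$ by compactness. Those members form a $\Pi^0_1$ class, and $\emptyset'$ can find such an $x$. Alternating these steps with choices of bits, $\emptyset'$ uniformly computes a path that does not compute $Y$ through any infinite recursive binary tree. By Lemma \ref{path}, one such path is a coarse description of $A$, a contradiction.
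\end{proof}

Next we use lowness to build one safe scheme that serves many purposes. The use of a recursive approximation to the jump is in the spirit of Robinson's guessing method \cite{R}.

A \emph{test on $P_n$} is a function $g$ from the binary strings on $P_n$ to $2^{-n}\mathbb{Z}\cap[-1,1]$ such that $|g(\sigma)-g(\tau)|\leq\delta_n(\sigma,\tau)$ for all $\sigma,\tau$. We write $g(X)$ for $g(X\upharpoonright P_n)$. Each block carries only finitely many tests. We code tests by numbers, and so regard each r.e.\ set $W_c$ as a set of tests. A set of tests is \emph{positive at $X$} if there is an $r>0$ such that $g(X)\geq r$ for all but finitely many of its members $g$. This property is unchanged when $X$ is replaced by a coarse description of $X$.

\begin{lem}\label{cert}
Let $A$ be tame. There is a partial recursive $\{0,1\}$-valued function $\chi$, with domain $\{(c,g):g\in W_c\}$, such that:
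\begin{enumerate}
\item if $\chi(c,g)=1$, then $g(A)>0$;
\item if $W_c$ is positive at $A$, then $\chi(c,g)=1$ for all but finitely many $g\in W_c$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L$ be a low coarse description of $A$. Let $Q(c,N)$ say that some $g\in W_c$, on a block $P_n$ with $n\geq N$, has $g(L)<2^{-N}$. Then $W_c$ is positive at $A$ if and only if $Q(c,N)$ fails for some $N$. As $Q$ is r.e.\ in $L$, it has a recursive approximation. Let $N(c,s)$ be the least $N\leq s$ for which $Q(c,N)$ appears to fail at stage $s$, or $s$ if there is none. Then $N(c,s)$ is eventually constant if $W_c$ is positive at $A$, and tends to infinity otherwise.

List the pairs $(c,g)$ with $g\in W_c$ recursively and without repetition as $(c_s,g_s)$. Let $e_s=c_s+N(c_s,s)$, and choose a strictly increasing recursive sequence with $n_s\geq e_s$. Put a gap of size $2^{-e_s}$ at $P_{n_s}$, with trap $\{X:g_s(X)\leq0\}$.

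Let $f$ describe $A$. If $W_c$ is positive at $A$, then $f$ clears almost all gaps with $c_s=c$, because $|g(X)-g(A)|\leq\varepsilon_n(f)$ for every test $g$ on $P_n$ and every completion $X$. If $W_c$ is not positive at $A$, the sizes of these gaps tend to $0$. Since $e_s\geq c_s$, only finitely many gaps of each size are left uncleared. So the scheme is safe.

Take $Z$ from Lemma \ref{safe}, and let $\chi(c_s,g_s)=1$ exactly when $Z$ meets the gap at $P_{n_s}$. Then (1) is immediate. In the situation of (2), almost all gaps with $c_s=c$ have the same size, so $Z$ meets almost all of them.
\end{proof}

The smaller degrees that we find below a tame real all have the following form.

\begin{defn}
A \emph{system} is a pair $S=(\kappa,a)$, where $\kappa:\N\to\N$ is recursive and $a:\N\to\{0,1\}$. We call each $y\in\N$ a \emph{question}, with \emph{answer} $a(y)$, and we call the sets $\kappa^{-1}(z)$ \emph{columns}. A \emph{solution} of $S$ is a function $h:\N\to\{0,1,\Box\}$ that agrees with $a$ wherever it is not $\Box$, and is $\Box$ only finitely often in each column.
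\end{defn}

\begin{obs}\label{code}
For every system $S$ there is a real $\widehat S$ such that every description of $\widehat S$ uniformly computes a solution of $S$, and conversely.
\end{obs}

\begin{proof}
Let $n(y)=y+\kappa(0)+\dots+\kappa(y)$, and let $R_y$ consist of the last $2^{n(y)-\kappa(y)}$ elements of $P_{n(y)}$. Put $\widehat S=\bigcup\{R_y:a(y)=1\}$. A description of $\widehat S$ answers $y$ unless it is $\Box$ on all of $R_y$, which happens only finitely often in each column. From a solution $h$ we get the description that equals $h(y)$ on $R_y$ and $0$ outside the sets $R_y$.
\end{proof}

Now fix a tame real $A$ and a function $\chi$ as in Lemma \ref{cert}. Let $c^*(c,i)$ be an index, found recursively, of the set of tests $|g|-2^{-i}$, where $g\in W_c$ is a test on some $P_n$ with $n\geq i$. Call $(c,i,g)$ \emph{admitted} if $g\in W_c$ is such a test and
\[
\chi\bigl(c^*(c,i),\,|g|-2^{-i}\bigr)=1.
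\]
In this case $|g(A)|>2^{-i}$. The admitted triples form an r.e.\ set, which is infinite, as we see by considering the tests with constant value $1$. List them recursively without repetition.

The system $S_A=(\kappa,a)$ is defined as follows. If the $y$th triple is $(c,i,g)$, then $\kappa(y)=\langle c,i\rangle$, and $a(y)$ is $1$ if $g(A)>0$ and $0$ if $g(A)<0$. Write $g_y^1=g$ and $g_y^0=-g$, so that $g_y^v(A)>0$ exactly when $v=a(y)$. Call $y$ \emph{resolved} if $\chi(c',g_y^v)=1$ for some $c'$ and $v$. The resolved questions form an r.e.\ set, and when we see that $y$ is resolved we also learn $a(y)$.

\begin{lem}\label{SA}
We have $\widehat{S_A}\leq_\ued A$. Each column of $S_A$ contains only finitely many unresolved questions.
\end{lem}

\begin{proof}
In column $\langle c,i\rangle$, distinct questions have distinct tests, and all of these satisfy $|g(A)|>2^{-i}$. Given a description $f$ of $A$, answer $y$ by $v$ if $g_y^v(X)>0$ for all completions $X$ of $f$, and by $\Box$ if there is no such $v$. In column $\langle c,i\rangle$, this answers every question whose block has $\varepsilon_n(f)\leq2^{-i}$. So it is a solution.

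In the same way, any coarse description of $A$ gives the correct sign to all but finitely many tests in a fixed column, and so computes the answers in that column. By Proposition \ref{low} these answers are recursive. Hence the tests $g_y^{a(y)}$, for $y$ in the column, form an r.e.\ set that is positive at $A$. Now apply Lemma \ref{cert}(2).
\end{proof}

We come to the second part of the proof.

\begin{prop}\label{hard}
If $A$ is tame and $S_A$ has a recursive solution, then $A$ is effectively densely computable.
\end{prop}

Here is the idea. To choose between two candidates $\sigma$ and $\tau$ for $A\upharpoonright P_n$, we would like to ask whether $A$ lies within a certain distance of $\sigma$. The system $S_A$ accepts such a question only when $A$ is not too close to the boundary. So we surround $\sigma$ with $2^k$ rings, make each ring a trap, and let a recursive density-1 set tell us a ring that $A$ avoids. A description leaves only a small fraction of these gaps uncleared, but for safety the fraction must tend to $0$, so $k$ must tend to infinity. We arrange this by trying thin rings first, and using thicker ones only after the solution has declined to answer.

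\begin{proof}
Let $h$ be a recursive solution. For $g\in W_c$ on a block $P_n$ with $n\geq i$, we can decide whether $(c,i,g)$ is admitted. Let $H(c,i,g)$ be the value of $h$ on this question if it is admitted, and $\Box$ if it is not. Then:
\begin{itemize}
\item[(a)] $H(c,i,g)=1$ implies $g(A)>0$, and $H(c,i,g)=0$ implies $g(A)<0$;
\item[(b)] if $|g(A)|>2^{1-i}$ for all but finitely many $g\in W_c$, then $H(c,i,g)=\Box$ for only finitely many $g\in W_c$.
\end{itemize}
For (b), note that $W_{c^*(c,i)}$ is positive at $A$, so almost all of the triples are admitted, and they lie in one column.

We build a scheme by dovetailing processes indexed by pairs $(e,j)$. Process $(e,j)$ enumerates a set of tests for each $k$, and by the recursion theorem we may use an index $c(e,j,k)$ for this set.

The process works on $n=j+3,j+4,\dots$ in turn. It begins work on $n$ by letting $\Omega$ be the set of all binary strings on $P_n$. As long as $\Omega$ contains strings $\sigma,\tau$ with $\delta_n(\sigma,\tau)>2^{-j}$, it picks such a pair and runs a \emph{round}, which removes one of the two from $\Omega$. When no such pair remains, it outputs a member of $\Omega$ and moves on to $n+1$.

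A round consists of \emph{attempts} at levels $k=n-j-3,n-j-4,\dots,0$, in that order, until one of them ends the round. For an attempt at level $k$, put $r=2^{-j-k}$, and for $l<2^k$ define a test and a \emph{ring} by
\[
g_l(X)=(l+\tfrac12)r-\delta_n(X,\sigma),\qquad U_l=\{X:|g_l(X)|<r/2\}.
\]
The attempt has three steps.
\begin{enumerate}
\item Choose a block $P_m$, with $m$ larger than $\langle e,j\rangle+k$, the current step of the construction, and all earlier choices. Divide its last $2^{m-\langle e,j\rangle}$ elements into $2^k$ gaps of equal size. The trap of the $l$th gap is $U_l$ minus all the rings that this process has previously \emph{selected} in step (3).
\item Wait for $\varphi_e$ to converge on these gaps. If it takes the value $1$ nowhere on them, remove $\sigma$ and end the round. We say that the round has \emph{failed}.
\item Otherwise, take the least $l$ such that $\varphi_e$ takes the value $1$ in the $l$th gap, and select $U_l$. Enumerate $g_l$ into $W_{c(e,j,k)}$, and compute $H(c(e,j,k),j+k+3,g_l)$. If the value is $1$, remove $\tau$, and if it is $0$, remove $\sigma$. Either way the round ends. If the value is $\Box$, go on to level $k-1$, unless $k=0$, in which case remove $\sigma$ and end the round as a failure.
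\end{enumerate}
A process makes only finitely many attempts for each $n$. By (a), a round that does not fail never removes $A\upharpoonright P_n$. Indeed, the value $1$ gives $\delta_n(A,\sigma)<2^{-j}$, and the value $0$ gives $\delta_n(A,\sigma)>0$.

We claim that the scheme is safe. Fix a description $f$ of $A$ and a process $(e,j)$ that makes infinitely many attempts. We show that the fraction of the gaps of an attempt that $f$ leaves uncleared tends to $0$. This is enough, since the gaps of each attempt fill the proportion $2^{-\langle e,j\rangle}$ of a block.

If some ring selected by the process contains all completions of $f$, then $f$ clears all later gaps of the process. Suppose that there is no such ring. Fix $k$, and let $r=2^{-j-k}$. If $g\in W_{c(e,j,k)}$ is a test on $P_n$ and $\varepsilon_n(f)<r/4$, then $|g(A)|>r/4$, for otherwise its ring would contain all completions of $f$. By (b), only finitely many of these tests receive the value $\Box$. Each test is used in only finitely many attempts, so
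\begin{equation}\tag{$*$}
\text{for each $k$, only finitely many attempts at level $k$ receive }\Box.
\end{equation}
An attempt at level $k$ either belongs to the work on $n=j+k+3$ or follows a $\Box$ at level $k+1$. So the levels of the attempts tend to infinity.

The values $\delta_n(X,\sigma)$, for completions $X$ of $f$, lie in an interval of length $\varepsilon_n(f)$. Hence at most $\varepsilon_n(f)/r+2$ of the $2^k$ rings contain a completion. The uncleared fraction is thus at most $2^j\varepsilon_n(f)+2^{1-k}$, which tends to $0$. This proves the claim.

Let $\varphi_e$ be the characteristic function of the real given by Lemma \ref{safe}, and fix $j$. Process $(e,j)$ never waits forever. By induction, $A$ lies in none of the rings it selects: $A$ is not in the trap of the corresponding gap, and it is not in any ring selected earlier. So the argument for $(*)$ applies with $f=A$, and only finitely many rounds fail in step (3). Only finitely many fail in step (2), since $\varphi_e^{-1}(1)$ is density-1. Therefore, for almost all $n$, the output of the process is within $2^{-j}$ of $A\upharpoonright P_n$.

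We now have uniformly recursive reals $X_j$ such that, for each $j$, $\delta_n(X_j,A)\leq2^{-j}$ for almost all $n$. They can be combined in a standard way (compare \cite{HJMS}). For each $n$, take the greatest $j\leq n$ such that some string on $P_n$ is within $2^{-i}$ of $X_i\upharpoonright P_n$ for all $i\leq j$, and let $E\upharpoonright P_n$ be such a string. For each $i$ and almost all $n$, this $j$ is at least $i$, and $\delta_n(E,A)\leq2^{1-i}$. So $E$ is a recursive coarse description of $A$.

Finally, let $C=\{x:E(x)=A(x)\}$. A description $f$ of $A$ uniformly computes the density-1 subset $\{x:f(x)=E(x)\}$ of $C$. By tameness, $C$ has a recursive density-1 subset $Z$. The function that equals $E$ on $Z$ and $\Box$ elsewhere is a recursive description of $A$.
\end{proof}

The third part is the following proposition, which we prove in Section 3.

\begin{prop}\label{weaken}
Suppose that $A$ is tame and $S_A$ has no recursive solution. Then there is a system $S'$ such that:
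\begin{enumerate}
\item every solution of $S_A$ uniformly computes a solution of $S'$;
\item $S'$ has no recursive solution;
\item some solution of $S'$ computes no solution of $S_A$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to find reals $B\leq_\ued C\leq_\ued A$ such that $B$ is not effectively densely computable and $C\nleq_\ned B$. If $A$ is not tame, let $C$ witness this and apply Proposition \ref{densityone}. If $A$ is tame, then $S_A$ has no recursive solution, by Proposition \ref{hard}. Take $S'$ from Proposition \ref{weaken}, and let $C=\widehat{S_A}$ and $B=\widehat{S'}$. These reals are as required, by Observation \ref{code} and Lemma \ref{SA}.
\end{proof}

\section{Weakening a System}

In this section we prove Proposition \ref{weaken}, and then mention two problems that the proof leaves open. Assume that $A$ is tame and that $S_A=(\kappa,a)$ has no recursive solution.

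We build $S'=(\kappa',a')$ by copying questions of $S_A$ into new columns. To keep the two systems apart, we call the questions of $S'$ \emph{queries}. The construction is a tree argument, in the tradition of Sacks's coding and preservation strategies \cite{S}. One kind of node copies questions and watches $\varphi_e$ try to answer them. The other kind tries to answer questions by running a functional on the answers already known. Neither can succeed in every column, since $S_A$ has no recursive solution, and the outcome of a node records where it first fails infinitely often.

Query $s$ is defined at stage $s$. It may be made a \emph{copy} of a question $y$, with $a'(s)=a(y)$ and with $\kappa'(s)$ odd. Otherwise it is \emph{blank}, with $a'(s)=0$ and $\kappa'(s)=2s$. A query is \emph{resolved} if it is blank or is a copy of a resolved question.

Nodes will verify proposed answers by means of $\chi$. To \emph{check the value $v$ for $y$ under the label $b$}, we enumerate $g_y^v$ into a set $V_b$ and compute $\chi(c_b,g_y^v)$, where $c_b$ is an index for $V_b$ supplied by the recursion theorem. The check \emph{succeeds} if the result is $1$. In that case $v=a(y)$ and $y$ is resolved. The checks under any one label will concern distinct questions from a single column of $S_A$. If almost all of them use the correct value, then $V_b$ is positive at $A$. So Lemma \ref{cert} gives:
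\begin{equation}\tag{$**$}
\parbox{0.82\textwidth}{if almost all checks under a label use the correct value, then almost all of them succeed.}
\end{equation}

A question is \emph{known at stage $s$} if it appears within $s$ steps in a fixed enumeration of the resolved questions, or a check for it succeeded before stage $s$. A query $p<s$ is known at stage $s$ if it is blank or is a copy of a question known at stage $s$. The answers to known queries are available to the construction, and a query is resolved exactly when it is eventually known.

The nodes are the finite sequences of \emph{outcomes} $0<1<2<\dots<\wt$. A node is \emph{left} of another if it has the smaller outcome at the first place where they differ. A node of length $2e$ is a \emph{copying node} for $\varphi_e$. To each odd length we recursively assign a pair $(\Phi,\tau)$, consisting of a functional and a string over $\{0,1,\Box\}$, so that every pair occurs infinitely often. A node of that length is a \emph{simulating node} for $(\Phi,\tau)$.

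Stage $s$ begins by visiting the root. A visited node of length $s$ ends the stage. Any other visited node acts as described below, and either ends the stage or takes an outcome, in which case the corresponding child is visited. Labels are tuples, coded injectively by odd numbers.

A copying node $\alpha$ for $\varphi_e$ has \emph{slots} numbered by $\N$, and slot $\langle z,j\rangle$ is \emph{for} column $z$ of $S_A$. Each slot is empty or holds one question. The node is either \emph{idle} or \emph{waiting} on a query. Initially it is idle and its slots are empty. At stage $s$ it acts as follows.
\begin{itemize}
\item[(C1)] If $\alpha$ is idle and some slot holds a question known at stage $s$, then $\alpha$ empties the least such slot $i$ and takes outcome $i$.
\item[(C2)] If $\alpha$ is idle and there is no such slot, let $y$ be the least question that $\alpha$ has not copied, and let $i$ be the least empty slot for column $\kappa(y)$. Make query $s$ a copy of $y$. We say that $\alpha$ \emph{makes} it \emph{in slot $i$}. Let $\kappa'(s)$ be the label $(\alpha,i,m)$, where $m$ is the number of earlier stages at which a node left of $\alpha\cat i$ was visited. Now $\alpha$ waits on this query, and the stage ends.
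\item[(C3)] If $\alpha$ is waiting on $p$ and $\varphi_e(p)$ has not converged in $s$ steps, then $\alpha$ takes outcome $\wt$.
\item[(C4)] Suppose that $\alpha$ is waiting on $p$, a copy of $y$ made in slot $i$, and $\varphi_e(p)$ has converged. If the value is $0$ or $1$, check it for $y$ under the label $\kappa'(p)$. Unless a check is made and succeeds, put $y$ into slot $i$. Now $\alpha$ is idle, and the stage ends.
\end{itemize}

A node $\gamma$ \emph{guards} a query if the query is made by a copying node $\alpha$ in a slot $\leq i$, where $i\in\N$ and $\alpha\cat i\preceq\gamma$. For strings $\sigma\preceq\rho$ over $\{0,1,\Box\}$, call $\rho$ a \emph{$\gamma$-extension} of $\sigma$ if the following hold whenever $|\sigma|\leq p<|\rho|$:
\begin{itemize}
\item if $\rho(p)\neq\Box$, then $p$ is resolved and $\rho(p)=a'(p)$;
\item if $p$ is resolved and guarded by $\gamma$, then $\rho(p)\neq\Box$.
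\end{itemize}
Call $\rho$ a \emph{$\gamma$-extension of $\sigma$ at stage $s$} if $|\rho|\leq s$ and the same holds with ``known at stage $s$'' in place of ``resolved''. The latter relation can be decided at stage $s$. Both relations are transitive.

A simulating node $\eta$ for $(\Phi,\tau)$ \emph{finishes} the questions of $S_A$ in order. At stage $s$, let $y$ be the least question it has not finished. Let $t$ be the least number $\geq|\tau|$ that exceeds every earlier stage at which $\eta$ finished a question.
\begin{itemize}
\item[(S1)] The node takes outcome $\wt$ unless $t\leq s$ and every $\eta$-extension of $\tau$ at stage $s$ of length $t$ has an $\eta$-extension $\rho$ at stage $s$ with $\Phi^\rho(y)\mathord\downarrow$.
\item[(S2)] If these conditions hold, $\eta$ finishes $y$. If some $\eta$-extension $\rho$ of $\tau$ at stage $s$ has $\Phi^\rho(y)\in\{0,1\}$, it checks the first such value for $y$ under the label $(\eta,\kappa(y))$. If a check is made and succeeds, the stage ends. Otherwise $\eta$ takes outcome $\kappa(y)$.
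\end{itemize}

This completes the construction. Each odd column of $S'$ consists of copies of distinct questions from one column of $S_A$, and each even column has at most one member. So part (1) of Proposition \ref{weaken} holds.

\begin{lem}\label{outcome}
Suppose that a node is visited infinitely often. Then either it takes outcome $\wt$ at all but finitely many visits, or it takes some outcome in $\N$ infinitely often.
\end{lem}

\begin{proof}
Suppose not. Let $h(y)=v$ if the node successfully checks $v$ for $y$, and let $h(y)=\Box$ otherwise. We show that $h$ is a recursive solution of $S_A$, which is a contradiction. All values of $h$ other than $\Box$ are correct.

If the node is a simulating node, it finishes every question, so $h$ is recursive. It takes outcome $z$ whenever it finishes a question $y$ in column $z$ with $h(y)=\Box$. So there are finitely many such $y$.

If it is a copying node, it never waits forever. Only finitely many slots are occupied at any time, so it copies every question and applies (C4) to it. Hence $h$ is recursive. Each slot is emptied finitely often, so from some stage on it is either always empty or always holds the same question. A question that stays in slot $i$ forever is unresolved, for otherwise the node would eventually take an outcome $\leq i$ at every visit.

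Distinct slots hold distinct questions. By Lemma \ref{SA}, there is therefore a least slot $i$ for column $z$ that is eventually always empty. Almost every question $y$ in column $z$ is copied in slot $i$ and is not put into it, which means that $h(y)\neq\Box$.
\end{proof}

Define the \emph{true path} by starting at the root and repeatedly passing to the least outcome taken infinitely often. By Lemma \ref{outcome} and induction, this path is infinite, each node on it is visited infinitely often, and there are only finitely many stages at which a node left of a given node on it is visited. If the true outcome of a node is $\wt$, it takes that outcome at almost every visit.

\begin{lem}
The system $S'$ has no recursive solution.
\end{lem}

\begin{proof}
Suppose that $\varphi_e$ is a solution, and let $\alpha$ be the copying node for $\varphi_e$ on the true path. As $\varphi_e$ is total, the true outcome of $\alpha$ is some $i\in\N$. Almost all queries that $\alpha$ makes in slot $i$ belong to one column $b$ of $S'$. The function $\varphi_e$ answers almost all of them, always correctly. By $(**)$, almost all of the checks under the label $b$ succeed. So only finitely many questions are put into slot $i$. But this slot is emptied infinitely often.
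\end{proof}

The next lemma is the reason for the slots. At a late visit to a node on the true path, nothing more can be learned about the queries that it guards.

\begin{lem}\label{settled}
Let $\gamma$ be on the true path, and let $s$ be a sufficiently large stage at which $\gamma$ is visited. Then every resolved query $p<s$ guarded by $\gamma$ is known at stage $s$. Consequently, every $\gamma$-extension at stage $s$ is a $\gamma$-extension.
\end{lem}

\begin{proof}
Let $\alpha\cat i\preceq\gamma$, where $\alpha$ is a copying node and $i\in\N$. Take $s$ so large that $\alpha$ takes no outcome less than $i$ from stage $s$ on. Let $p<s$ be a copy of $y$ made by $\alpha$ in a slot $i'\leq i$.

Since $\alpha$ is idle at stage $s$, it has already applied (C4) to $p$. If a check succeeded, or if $y$ has been removed from its slot by the end of stage $s$, then $p$ is known at stage $s$. Otherwise $y$ is still in slot $i'$, and $i'<i$, since slot $i$ is emptied at stage $s$. If $y$ were resolved, it would eventually be known, and $\alpha$, which is idle at infinitely many visits, would take an outcome $\leq i'$ after stage $s$. So in this case $p$ is unresolved.
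\end{proof}

In the other direction, any given $\gamma$-extension is a $\gamma$-extension at every sufficiently large stage. We can now prove part (3) of Proposition \ref{weaken}.

\begin{lem}
Some solution of $S'$ computes no solution of $S_A$.
\end{lem}

\begin{proof}
A condition is a pair $(\sigma,\gamma)$, where $\gamma$ is on the true path and $\sigma$ is a string over $\{0,1,\Box\}$ whose entries other than $\Box$ are correct answers to resolved queries. Say that $(\sigma',\gamma')$ extends $(\sigma,\gamma)$ if $\gamma\preceq\gamma'$ and $\sigma'$ is a $\gamma$-extension of $\sigma$. Let $G:\N\to\{0,1,\Box\}$ be the union of the strings in a sufficiently generic filter.

To see that $G$ is a solution of $S'$, consider an infinite column, with label $(\alpha,i,m)$. Then $\alpha$ makes infinitely many queries, and nodes left of $\alpha\cat i$ are visited at only finitely many stages. So $\alpha$ is on the true path, and its true outcome is a number $o\geq i$. The whole column is guarded by $\alpha\cat o$, and almost all of its queries are resolved, by Lemma \ref{SA}. Hence $G$ answers almost all of them.

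Now fix a functional $\Phi$ and a condition $(\tau,\gamma_0)$. We find an extension forcing that $\Phi^G$ is not a solution of $S_A$. Let $\eta\succeq\gamma_0$ be a simulating node for $(\Phi,\tau)$ on the true path. If $\Phi^\rho(y)=1-a(y)$ for some $y$ and some $\eta$-extension $\rho$ of $\tau$, then $(\rho,\eta)$ is as required. Assume that there are no such $y$ and $\rho$.

Suppose first that the true outcome of $\eta$ is $\wt$. Then its parameters $y$ and $t$ are eventually constant. If every $\eta$-extension of $\tau$ of length $t$ had an $\eta$-extension making $\Phi$ converge at $y$, then by Lemma \ref{settled} the node would finish $y$ at a late visit. So some $\eta$-extension $\rho$ of $\tau$ has no such extension, and $(\rho,\eta)$ forces $\Phi^G(y)$ to diverge.

Suppose instead that the true outcome is $z\in\N$. By Lemma \ref{settled} and our assumption, almost all values checked by $\eta$ are correct. By $(**)$, at almost every stage at which $\eta$ takes outcome $z$, it does so because it found no value to check. We claim that $(\tau,\eta)$ forces $\Phi^G$ to be $\Box$ infinitely often in column $z$. Let $(\sigma,\gamma)$ extend $(\tau,\eta)$, where we may assume that $\eta\cat z\preceq\gamma$. It suffices to find, for arbitrarily large $y$ in column $z$, a $\gamma$-extension $\rho'$ of $\sigma$ with $\Phi^{\rho'}(y)=\Box$.

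Let $s_1$ be a large stage at which $\gamma$ is visited. In particular, $s_1\geq|\sigma|$, and the queries answered by $\sigma$ are known at stage $s_1$. Let $s_2$ be the next stage at which $\eta$ takes outcome $z$, and let $y$ and $t$ be its parameters at that stage. Then $y$ is in column $z$, it is as large as we please, and $s_1<t\leq s_2$.

Extend $\sigma$ to a string $\rho$ of length $t$ by giving the answer to each further query known at stage $s_2$, and $\Box$ for the others. This is an $\eta$-extension of $\tau$ at stage $s_2$. Since $\eta$ finishes $y$ at that stage, $\rho$ has an $\eta$-extension $\rho'$ at stage $s_2$ with $\Phi^{\rho'}(y)\mathord\downarrow$. The value is $\Box$, because $\eta$ found no value to check.

It remains to see that $\rho'$ is a $\gamma$-extension of $\sigma$. Its entries other than $\Box$ are correct answers to resolved queries. Let $p$ be resolved and guarded by $\gamma$, with $|\sigma|\leq p<|\rho'|\leq s_2$. If $p$ is guarded by $\eta$, then $\rho'(p)\neq\Box$ by Lemma \ref{settled} applied to $\eta$. Otherwise $p$ was made by a node $\alpha$ with $\eta\cat z\preceq\alpha\prec\gamma$. This node made no query at stage $s_1$, since it took an outcome, and it was not visited strictly between $s_1$ and $s_2$. So $p<s_1$. By Lemma \ref{settled} applied to $\gamma$, the query $p$ is known at stage $s_1$. Hence $\rho'(p)=\rho(p)\neq\Box$.
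\end{proof}

This proves Proposition \ref{weaken}, and with it Theorem \ref{main}.

The proof also tells us something about the real $B$. If $A$ is not tame, then $B$ is density-1, and so it is coarsely computable. If $A$ is tame, then $B=\widehat{S'}$ is generically computable, because we can enumerate the answers to the resolved queries. Thus every nonzero effective dense degree lies strictly above a nonzero degree of a real that is coarsely or generically computable.

We have not decided whether the second case ever occurs, that is, whether some tame real fails to be effectively densely computable. This is the effective dense analogue of the question studied in \cite{CI}. By Proposition \ref{low}, any example has a low coarse description.

Finally, our theorem concerns degrees of reals. The same reducibilities make sense for functions from $\N$ to $\N$, and Gerdes \cite{G} has shown that they then have additional degrees. Our argument uses the fact that there are only finitely many possibilities for $A\upharpoonright P_n$, and we do not know whether one of these additional degrees can be minimal.

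\end{document}
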